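\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{The bipartite decomposition of dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $bc(G)$ be the smallest number of complete bipartite graphs into which
the edges of a graph $G$ can be partitioned. Erd\H{o}s conjectured that the
bound $bc(G)\le n-\alpha(G)$, obtained by using stars, is tight for almost
all graphs on $n$ vertices. The known counterexamples to this save only
$O(\log n)$ further parts. We study the random graph $G=G(n,p)$ for
$p\ge 1/2$, and show that $n-bc(G)$ passes from logarithmic to polynomial
size as $q=1-p$ decreases through the negative powers of $\log n$.
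For every fixed $p<1$, with high probability $bc(G)=n-\Theta(\log n)$, where
the implicit constants grow like $\exp(q^{-\Theta(1)})$ as $p$ approaches
$1$. As long as $q\log n\to\infty$ we have $bc(G)=n-n^{o(1)}$. However, there
is an absolute constant $a$ so that if $n^{-o(1)}\le q\le(\log n)^{-a}$, then
with high probability $bc(G)=n-n^{1/2+o(1)}$, although $\alpha(G)=o(\log n)$.
\end{abstract}

\section{Introduction}

A {\em bipartite decomposition} of a graph $G$ is a partition of its edge set
into complete bipartite graphs ({\em bicliques}). Let $bc(G)$ be the minimum
number of parts in such a partition. The study of this parameter goes back to
Graham and Pollak \cite{GP}, who proved that $bc(K_n)=n-1$. A short proof
appears in \cite{Tv}.

If $G$ has $n$ vertices and $U$ is any set of them, then the edges that do
not lie inside $U$ can be partitioned into at most $n-|U|$ stars. Therefore
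\begin{equation}\label{e11}
n-bc(G)\ \ge\ |U|-bc(G[U]).
\end{equation}
We call $n-bc(G)$ the {\em saving} of $G$. By (\ref{e11}) it is at least the
independence number $\alpha(G)$. Erd\H{o}s conjectured (see \cite{KRW}) that
for the random graph $G(n,1/2)$ the two are equal with high probability
({\em whp}), meaning with probability $1-o(1)$ as $n\to\infty$.
Alon \cite{Al} refuted this, and Alon, Bohman and Huang \cite{ABH} showed that
the saving is whp at least $(1+c)\alpha(G)$ for some constant $c>0$. They asked
whether it is $O(\alpha(G))$, and pointed out that the bound $\alpha(G)$ is easy
to improve for $G(n,p)$ with $p>1/2$.

In the other direction, Chung and Peng \cite{CP} proved that for fixed
$p\le 1/2$ the saving of $G(n,p)$ is whp $o((\log n)^{3+\eps})$ for every
$\eps>0$. They remarked that their technique extends to all $p$ bounded away
from $1$. Alon \cite{Al} showed that the saving is $\Theta(\log(np)/p)$ when
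$p$ lies between $2/n$ and a small constant. Bohman and Hofstad \cite{BH}
proved that whp it equals $\alpha(G)$ for fixed $p<p_0\approx0.312$, and is
$O(\alpha(G))$ for fixed $p<1/2$.

All these results place the saving close to the independence number, and at
$p=1$ both are equal to $1$. Here we consider the range $1/2\le p<1$, and show
that the two parameters move far apart in it.

\begin{theo}\label{t11}
There is an absolute constant $a$ so that the following statements hold whp
for $G=G(n,p)$, where $1/2\le p<1$ and $q=1-p$.
\begin{itemize}
\item[(i)] If $p$ is fixed, then $bc(G)=n-\Theta(\log n)$.
\item[(ii)] If $q\log n\to\infty$, then $bc(G)=n-n^{o(1)}$.
\item[(iii)] If $n^{-o(1)}\le q\le(\log n)^{-a}$, then $bc(G)=n-n^{1/2+o(1)}$.
\end{itemize}
\end{theo}

Part (i) shows that the question of \cite{ABH} has a positive answer at every
fixed density $p\ge1/2$. In part (iii) the independence number is only
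$O(\log n/\log\log n)$, and yet about $\sqrt n$ bicliques can be saved. All
three parts are immediate consequences of the following estimate.

\begin{theo}\label{t12}
There are absolute constants $c,C>0$ so that if $1/2\le p=p(n)<1$, $q=1-p$ and
$G=G(n,p)$, then whp
$$
c\cdot\min\Big\{e^{q^{-c}}\log n,\ q\sqrt n\Big\}\ \le\ n-bc(G)\ \le\
C\cdot\min\Big\{e^{C/q}\log n,\ \frac{\sqrt n\log n}{q}\Big\}.
$$
\end{theo}

Thus for fixed $p$ the ratio between the saving and $\alpha(G)$ is bounded,
but it is exponentially large in a power of $1/q$. We do not determine this
power, or the precise location of the transition between (ii) and (iii).

The main part of the proof is the lower bound on the saving. We look for $k$
disjoint sets of vertices, with a sign $\pm1$ on each vertex. A set of size $x$
is allotted $x-1$ bicliques, each having one vertex class inside the set, with
signs adding up to $0$. If these bicliques are to decompose the graph spanned
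by all the sets, then the signed number of non-edges between any two sets must
vanish. These are about $k^2$ equations, and the pigeonhole principle solves
them for $k$ up to about $\sqrt n$. The difficulty lies in turning a solution
into a decomposition, which is a tiling problem on a board with random holes.
For fixed $p$ and a large board, clusters of holes make a tiling impossible, and
this gives the upper bound. For the lower bound we construct a system of tiles
that withstands every cluster of up to $q^{-\Omega(1)}$ holes.

Section 2 contains the proof of the upper bound in Theorem \ref{t12}. The tiles
are constructed in Section 3, and are used in Section 4 to prove the lower
bound. Section 5 lists some remarks and open problems.

Throughout, $q=1-p\le1/2$, $n$ is large, $\log$ is the binary logarithm and
$\ln$ is the natural one. The constants are not optimized. We use Chernoff's
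bound and Harris' inequality, which states that decreasing events are positively
correlated (see \cite{AS}). We also use the bounded differences inequality
\cite{Mc}: if $Z$ is a function of $N$ independent variables, and changing one
of them changes $Z$ by at most $d$, then
$\Pr(Z\le E(Z)-y)\le \exp(-2y^2/(Nd^2))$ for all $y>0$.

\section{Linear algebra and uncovered edges}

For a nonempty set $A$ of vertices and a vertex $v\notin A$, we call the set of
pairs $A\times v=\{uv:u\in A\}$ a {\em tile} with {\em base} $A$. A biclique
with classes $A$ and $B$ is the disjoint union of the tiles $A\times v$,
$v\in B$. Conversely, disjoint tiles with a common base form a biclique. In this
section the base of a biclique is its smaller class, with ties broken
arbitrarily.

The first bound combines Tverberg's argument \cite{Tv} with a union bound.

\begin{lemma}\label{l21}
For $G=G(n,p)$, whp $n-bc(G)\le 4\sqrt n\ln n/q$.
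\end{lemma}

\pf
Put $s=\lceil 3\ln n/q\rceil$ and $k=\lceil 4\sqrt n\ln n/q\rceil$. The
expected number of copies of $K_{s,s}$ is at most $n^{2s}p^{s^2}\le n^{-s}$, so
whp all bicliques of $G$ have bases of size less than $s$. There are at most
$n^{sn}$ families of at most $n$ sets of such size. Fix one, with at most $n-k$
members.

Let $W$ be the space of real vectors, indexed by the vertices, whose sum over
each member of the family is $0$. As $\dim W\ge k$, there are
$w_1,\ldots,w_k\in W$ and vertices $u_1,\ldots,u_k$ with
$w_i(u_j)=\delta_{ij}$. Let $(a_{uv})$ be the adjacency matrix of $G$. If $G$
has a decomposition whose bases belong to the family, then
$$
\sum_{u,v}a_{uv}w_i(u)w_j(v)=0\qquad\mbox{for all } i<j,
$$
since each biclique contributes $0$ to this sum. The sum consists of
$a_{u_iu_j}$ and of terms involving pairs that are not contained in
$\{u_1,\ldots,u_k\}$. Hence, given all those other pairs, the equations
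determine ${k\choose2}$ independent entries. They therefore hold with
probability at most $p^{{k\choose 2}}\le\exp(-5n\ln^2n/q)$. Since
$n^{sn}\le\exp(4n\ln^2n/q)$, whp $bc(G)>n-k$.
\epf

For the second bound we follow the approach of Chung and Peng \cite{CP}: reduce
to decompositions without stars, fix the bases, and count the edges that these
bases cannot cover (see also \cite{Pe}). What is needed here is an exponent that
is quadratic in the number of vertices, with an explicit dependence on $q$.

\begin{lemma}\label{l22}
Let $\eps=e^{-2/q}/20$ and $m\ge\eps^{-50}$. The probability that $G(m,p)$ can
be decomposed into at most $m$ bicliques, none of which is a star, is at most
$\exp(-\eps^{23}m^2)$.
\end{lemma}

\pf
Note that $\eps<10^{-3}$ and $\eps\le q$. Let $A_1,\ldots,A_r$, $r\le m$, be the
bases of such a decomposition, and let $B_1,\ldots,B_r$ be the other classes.
Then $|A_i|\ge2$ and $\sum|A_i|^2\le\sum|A_i||B_i|\le m^2$. By Cauchy--Schwarz
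$\sum|A_i|\le m^{3/2}$, so there are at most $(m+2)^{2m^{3/2}}$ possible
sequences of bases. Fix one of them.

Call a base {\em big} if it has more than $\eps^{-3}$ vertices. Call a vertex
{\em popular} if it lies in more than $\eps^{-7}$ bases that are not big. There
are at most $\eps^4m$ popular vertices. A base that is not big is {\em crowded}
if it contains a popular vertex, and {\em ordinary} otherwise. We treat the
three types in turn.

Every tile with a crowded base contains an edge at a popular vertex. A
decomposition thus has at most $\eps^4m^2$ such tiles, and they cover at most
$\eps m^2$ edges.

The bicliques with big bases satisfy $\sum|B_i|\le\eps^3m^2$. The number of
ways to choose their sets $B_i$ is therefore at most
$(e\eps^{-3})^{\eps^3m^2}\le e^{\eps^2m^2/2}$. A given set of at least
$\eps m^2$ pairs consists of edges with probability at most
$p^{\eps m^2}\le e^{-\eps^2m^2}$. Hence, except with probability
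$e^{-\eps^2m^2/2}$, edge disjoint bicliques with the given big bases cover fewer
than $\eps m^2$ edges.

Let $Z$ be the number of edges that lie in no tile which has an ordinary base and
consists of edges. For a vertex $u$ put
$$
\omega(u)=\sum_{i:\ u\in A_i}\ln\frac1{1-p^{|A_i|-1}}.
$$
A pair $uv$ is counted by $Z$ if it is an edge, and each tile containing it whose
base is one of the $A_i$ contains a non-edge among its other pairs. By Harris'
inequality this has probability at least $p\,e^{-\omega(u)-\omega(v)}$.

If $j\ge2$ and $x=p^{j-1}$, then $j\le2(j-1)\le\frac2q\ln\frac1x$. Applying the
inequality $\ln(1/y)\le(1-y)/\sqrt y$ to $y=x$ and to $y=1-x$ gives
$$
j\ln\frac1{1-x}\le\frac2q\,\ln\frac1x\,\ln\frac1{1-x}
\le\frac2q\sqrt{x(1-x)}\le\frac1q .
$$
Thus $\sum_u\omega(u)\le m/q$, and by convexity
$$
E(Z)\ge p{m\choose2}e^{-2/q}\ge4\eps m^2.
$$
Each pair lies in at most $2\eps^{-7}$ tiles with ordinary bases, and each of these
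has size at most $\eps^{-3}$. Changing one pair therefore changes $Z$ by at most
$3\eps^{-10}$, and so $\Pr(Z\le2\eps m^2)\le\exp(-\eps^{22}m^2)$.

If $Z>2\eps m^2$ and the big bases can cover fewer than $\eps m^2$ edges, then
there is no decomposition with the given bases. The probability in the lemma is
thus at most $(m+2)^{2m^{3/2}}\cdot2\exp(-\eps^{22}m^2)$, which is at most
$\exp(-\eps^{23}m^2)$ for $m\ge\eps^{-50}$.
\epf

\noindent
{\bf Proof of the upper bound in Theorem \ref{t12}:}\
Put $m_0=\eps^{-50}\ln n$. For $m\ge m_0$ we have
$n^m\exp(-\eps^{23}m^2)\le n^{-m}$. Hence whp no set $U$ of at least $m_0$
vertices spans a graph that can be decomposed into at most $|U|$ bicliques
without using stars.

Let $U$ be a smallest set with $|U|-bc(G[U])\ge n-bc(G)$. An optimal
decomposition of $G[U]$ contains no star, since otherwise we could delete the
center of the star from $U$. Therefore whp
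$$
n-bc(G)\le|U|<m_0=20^{50}e^{100/q}\ln n.
$$
Together with Lemma \ref{l21} this gives the required bound.
\epf

\section{Tiling a board with holes}

Let $H$ be a hypergraph on a vertex set $V$, and let $w:V\to\{-1,1\}$ assign a
{\em sign} to each vertex. The elements of $V\times V$ are called {\em cells}.
The cell $(u,v)$ lies in row $u$ and column $v$, and its sign is $w(u)w(v)$. The
{\em charge} of a set of cells is the sum of their signs. If $A$ is an edge of
$H$, we call $A\times\{v\}$ a {\em column tile} and $\{u\}\times A$ a {\em row
tile}. When $V\times V$ stands for the pairs between two disjoint copies of $V$,
these are tiles in the sense of Section 2.

\begin{lemma}\label{l31}
For every sufficiently large integer $D$ there is a hypergraph $H$ with $L$
vertices and $L-1$ edges, where $4D<L\le D^{11}$, and an assignment of signs to
its vertices, so that the following hold.
\begin{itemize}
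\item[(a)] $H$ has a perfect matching in which each edge consists of two vertices
of opposite signs.
\item[(b)] For every set $F$ of at most $D$ cells with charge $0$, the set
$(V\times V)\setminus F$ is a disjoint union of row tiles and column tiles.
\end{itemize}
\end{lemma}

If $H$ is a path with alternating signs, then the tiles are dominoes, and (b)
fails because a few holes can isolate a cell. We combine short paths with a small
number of large edges, which serve to spread the holes apart. For holes that are
far apart we use the following statement, which is in the spirit of \cite{AAL}.
The last step of its proof is Gomory's classical argument for the mutilated
chessboard.

\begin{claim}\label{c32}
Let $\ell$ be a multiple of $4N$. Partition an $\ell\times\ell$ chessboard into
$2\times2$ {\em squares}, and also into $4N\times4N$ {\em boxes}. Remove at most
$N$ squares, and at most $N$ further cells, called {\em singles}, half of which are
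black. Suppose that a box containing a single contains no removed square and no
other single of the same color. Then the remaining cells can be tiled by dominoes.
\end{claim}

\pf
Let $\Gamma$ be the grid graph whose vertices are the squares that were not
removed. Let $S$ and $T$ be the sets of squares containing black singles and white
singles, respectively, and put $j=|S|=|T|$. We show that $\Gamma$ has $j$ vertex
disjoint paths from $S$ to $T$. By Menger's theorem it suffices to check that no
set $Z$ of fewer than $j$ squares separates $S$ from $T$.

The members of $S$ lie in distinct boxes, so one of these boxes misses $Z$. The same
holds for $T$. Call a row or a column of squares {\em clean} if it contains no member
of $Z$ and no removed square. Fewer than $2N$ rows and fewer than $2N$ columns are
not clean. Each of our two boxes therefore meets a clean row, and there is a clean
column. The two boxes, the two rows and the column connect $S$ to $T$ in $\Gamma-Z$.

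Each of the $j$ paths contains exactly one single of each color. The cells in the
squares of a path carry a Hamilton cycle of the chessboard graph, obtained by merging
the $4$-cycles of consecutive squares along their facing sides. Deleting a black cell
and a white cell from this cycle leaves at most two paths, each with an even number of
cells, and these can be tiled. Every other square of $\Gamma$ is tiled by two dominoes.
\epf

\noindent
{\bf Proof of Lemma \ref{l31}:}\
Put $N=50D$, $\ell=20000D^2$, $s=D^4$ and $K=3s^2$. Let $V$ be the union of disjoint
{\em blocks} $V_0,V_1,\ldots,V_K$ of size $\ell$, so that $4D<L=(K+1)\ell\le D^{11}$.
On each block place a path with alternating signs, and split it into $100D$
{\em segments}, each consisting of $4N$ consecutive vertices.

The edges of $H$ are the edges of these paths and $K$ further sets $A_1,\ldots,A_K$.
Thus $H$ has $(K+1)(\ell-1)+K=L-1$ edges, and (a) holds. The sets $A_i$ are chosen
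independently at random, with all choices uniform. To form $A_i$, take a vertex of
$V_0$ and a vertex of the opposite sign in $V_i$. Then choose $s$ distinct blocks other
than $V_0$ and $V_i$, and take one positive and one negative vertex from each of them.

\begin{claim}\label{c33}
With positive probability the following holds. For every vertex $u$, every family of at
most $D$ segments and every $I\subseteq[K]$ with $|I|\le3D$, there is a set $A_i$
containing $u$ so that $A_i\setminus\{u\}$ meets no segment of the family, and no segment
that is met by some $A_j$, $j\in I$.
\end{claim}

\noindent{\bf Proof of Claim:}\
Fix $u$, the family and $I$, and expose the sets $A_j$, $j\in I$. There are at most $7D$
forbidden segments in each block, and at most $D+3D(2s+2)\le7Ds$ altogether.

There are at least $K/2$ indices $i\notin I$ with $u\notin V_i$. For each of them
$\Pr(u\in A_i)\ge s/(K\ell)$. Condition on $u\in A_i$. At most three other vertices of
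$A_i$ lie in $V_0$, in $V_i$ or in the block of $u$, and each of them lies in a uniformly
chosen segment of its block. Each of the remaining vertices, of which there are at most
$2s$, lies in a segment chosen uniformly from the segments of at least $K-2$ blocks. So
$A_i\setminus\{u\}$ meets a forbidden segment with conditional probability at most
$$
3\cdot\frac{7D}{100D}+2s\cdot\frac{7Ds}{100D(K-2)}<\frac12 .
$$
The probability that no index $i$ works is therefore at most
$e^{-s/(4\ell)}=e^{-\Omega(D^2)}$. There are only $e^{O(D\log D)}$ choices for $u$, the
family and $I$.
\epf

Fix sets $A_i$ as in the claim. It remains to prove (b). Each product $V_i\times V_j$ is a
chessboard, with colors given by the signs. We call it a {\em board}. Its dominoes are
tiles of $H$, and its boxes are the products of two segments. A tile based on one of the
sets $A_i$ will be called {\em large}. A large tile has charge $0$, and it has at most one
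cell of each color in each board.

Given $F$, let $F^*$ be the union of the at most $D$ squares that meet $F$. We place
disjoint large tiles in three steps. The cells of these tiles outside $F^*$ will be the
singles. At any moment, the charge of a board means the charge of its cells that belong to
$F$ or to a tile already placed.

\medskip\noindent
{\bf Step 1.} Consider the at most $3D$ cells $(u,v)\in F^*\setminus F$ one by one. For each,
place a column tile $A_i\times\{v\}$ with $u\in A_i$. By Claim \ref{c33} we can choose it so
that $A_i\setminus\{u\}$ avoids the segments containing rows of $F^*$, and the segments met by
the sets used before. These tiles are disjoint, avoid $F$, and cover $F^*\setminus F$. Each has
nonzero charge in only two boards, where the charge is $\pm1$. So after this step the absolute
values of the charges of the boards add up to at most $7D$.

\medskip\noindent
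{\bf Step 2.} As long as some board $V_i\times V_j$ with $i\ne0$ has nonzero charge, place a
column tile $A_i\times\{v\}$ with $v\in V_j$. Choose the sign of $v$ so that the charge of this
board moves toward $0$. The only other board whose charge changes is $V_0\times V_j$. At most
$7D$ tiles are placed, and the sum of the absolute values does not increase. We take $v$ from a
segment that contains no column of $F^*$ or of an earlier tile. This excludes at most $8D$
segments of $V_j$.

\medskip\noindent
{\bf Step 3.} As long as some board $V_0\times V_j$ with $j\ne0$ has nonzero charge, place a row
tile $\{u\}\times A_j$ with $u\in V_0$ that moves one unit of this charge to $V_0\times V_0$.
Again at most $7D$ tiles are placed. We take $u$ from a segment that contains no row of $F^*$ or
of an earlier tile. Every large tile placed has exactly one row in $V_0$, so this excludes at most
$18D$ segments.

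\medskip
Now every board other than $V_0\times V_0$ has charge $0$. So does $V_0\times V_0$, because $F$ and
all the tiles have charge $0$. Since squares have charge $0$, each board contains equally many black
and white singles, and there are at most $2\cdot17D\le N$ of them. By construction, the singles of
each tile lie in boxes that contain no cell of $F^*$ and no single of an earlier tile. Claim
\ref{c32} therefore applies to every board, and completes the tiling.
\epf

\section{The proof of the main result}

In this section we prove the lower bound in Theorem \ref{t12}. Let $q_0$ be a sufficiently small
absolute constant. If $q>q_0$ then whp $\alpha(G)=\Omega(\log n)$ (see \cite{AS}), which suffices. If
$q<n^{-1/2}$ the bound follows from $bc(G)\le n-1$. We thus assume that $n^{-1/2}\le q\le q_0$.

Apply Lemma \ref{l31} with $D=\lfloor q^{-1/50}\rfloor$ to obtain $H$ and $L$. Put
$\eta=qL^2\le D^{-28}$ and $M=\lceil qn/2\rceil$. Let $h$ be the largest integer satisfying
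\begin{equation}\label{e41}
h^8\le D\qquad\mbox{and}\qquad 2^h\le\frac{\sqrt M}{\log^3n},
\end{equation}
and define
$$
t=2^h,\qquad P=\Big\lfloor\frac M{t^2\log n}\Big\rfloor,\qquad
k=\Big\lfloor\frac{t\log P}{4h}\Big\rfloor,\qquad \theta=\frac1{4(h+1)^2}.
$$
By the choice of $q_0$ we may assume that $h$ exceeds any given constant. Note that $P\ge\log^4n$, that
$ktP\le M$, and that $k\ge t\log P/(5h)$ tends to infinity with $n$. Our aim is to show that whp the
saving is at least $k/7$.

\subsection*{Units and chains}

A {\em unit} is a set of $L$ vertices of $G$, identified with the vertex set of $H$, in which the
non-edges of $G$ are exactly the pairs of the matching in Lemma \ref{l31}(a). Its vertices inherit the
signs of $H$. The same set with all signs reversed is also regarded as a unit, and is denoted by $-Q$ if
the original one is $Q$.

Take $\lfloor qn\rfloor$ disjoint groups of $\lfloor1/q\rfloor$ vertices, and split each into $L/2$ parts
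of size at least $1/(qL)$. A part contains a non-edge with probability at least $1-e^{-1/(3\eta)}$. If we
pick one non-edge from each part of a group, then their ends form a unit with probability at least
$1-\eta$. So each group contains a unit with probability at least $0.9$, and whp we obtain $M$ units in
distinct groups. Fix them. No pair joining two different units has been exposed so far.

For disjoint units $Q$ and $Q'$, call a cell $(u,v)\in Q\times Q'$ a {\em hole} if $uv$ is not an edge of
$G$. Let $b(Q,Q')$ be the charge of the set of holes. This is the difference of two independent binomial
variables with parameters $L^2/2$ and $q$. Its variance is at most $\eta$, and
$E(e^{xb(Q,Q')})\le\exp(\eta(\cosh x-1))\le e^{\eta x^2}$ for $|x|\le1$. Consequently, if $z\ge1$ and $X$ is
a sum of at most $z^2$ terms $\pm b(Q,Q')$ belonging to distinct pairs of our units, then taking $x=\pm1/z$
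gives
\begin{equation}\label{e42}
\Pr(|X|>10hz)\le2e^{\eta-10h}\le t^{-10}.
\end{equation}
In addition,
\begin{equation}\label{e43}
\Pr(Q\times Q'\mbox{ has more than $h$ holes})\le\eta^h\le t^{-10}.
\end{equation}

A {\em dyadic interval} is a set $\{jz+1,\ldots,(j+1)z\}$, where $z\ge1$ is a power of $2$. Let $T$ be a
power of $2$. A nonempty set $S\subseteq[T]$ is {\em regular} if every dyadic interval $I\subseteq[T]$ that
meets $S$ satisfies $|I\cap S|\ge\theta|I|$. A {\em chain of range $T$} is a family $(Q_i)_{i\in S}$ of
disjoint units, indexed by a regular set $S\subseteq[T]$.

Two disjoint chains $(Q_i)_{i\in S}$ and $(Q'_j)_{j\in S'}$ of the same range define a {\em grid}
$R=S\times S'$, in which the point $(i,j)$ represents $Q_i\times Q'_j$. A single chain defines the grid
$R=\{(i,j)\in S\times S:i<j\}$, in which $(i,j)$ represents $Q_i\times Q_j$. Two points of a grid are adjacent
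if they agree in one coordinate, and their other coordinates are consecutive elements of the corresponding index
set. We write $b(x)$ for the charge of the holes at a point $x$, and $b(R')=\sum_{x\in R'}b(x)$.

A {\em piece of order $z$} is a nonempty set $R\cap(I\times J)$, where $I,J\subseteq[T]$ are dyadic intervals of
length $z$. A grid is {\em tame} if there are at most $h$ holes at each of its points, and every piece $R'$ of order
$z$ satisfies $|b(R')|\le20hz$, for every $z$. It is {\em neutral} if $b(R)=0$.

\subsection*{From chains to a decomposition}

We first cancel the charges by a flow. Building flows by dyadic averaging is a familiar device, see for example
\cite{AKT} and \cite{MU}.

\begin{claim}\label{c41}
A tame and neutral grid of range $4t$ carries an integer flow that has net outflow $b(x)$ at every point $x$, and has
absolute value at most $h^7$ on every edge.
\end{claim}

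\pf
By regularity, a piece of order $z$ has at least $\theta^2z^2/4$ points. (For a triangular piece, note that
${y\choose2}\ge y^2/4$ when $y\ge2$.) Let $b_z$ be the function obtained by averaging $b$ over each piece of order $z$.
Then $b_1=b$, $b_{4t}=0$ and $|b_z|\le80h/(\theta^2z)$.

Fix a piece $R'$ of order $z\ge2$ and put $f=b_{z/2}-b_z$. The sum of $f$ over $R'$ is $0$, and
$|f|\le240h/(\theta^2z)$. Any two points $(i,j),(i',j')\in R'$ with $j\ge j'$ are joined inside $R'$ by a path with at most
one turn, which passes through $(i',j)$. For every ordered pair $x,y\in R'$, send the amount $f(x)/|R'|$ from $x$ to $y$ along
this path. The net outflow at $x$ is then $f(x)$. An edge is used only if $x$ or $y$ lies on the line containing it, and so by
at most $2z|R'|$ pairs. It thus carries at most $480h/\theta^2$.

Adding these flows over all pieces and all $h+2$ values of $z$ gives a real flow with net outflow $b$, whose absolute value is at
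most $480h(h+2)/\theta^2\le h^7-1$ on every edge. As $b$ is integral, the integrality theorem for network flows allows us to round
each value up or down to an integer without changing the net outflows.
\epf

\begin{claim}\label{c42}
Suppose that $G$ contains $k'$ disjoint chains of range $4t$, so that the grid of each chain and the grid of each pair of chains are
tame and neutral. Then $n-bc(G)\ge k'$.
\end{claim}

\pf
Let $U$ be the set of vertices in these chains. As bases we take the copies of the edges of $H$ in all the units. We also take one
{\em link} for any two consecutive units of a chain. It consists of a vertex from each of the two units, with opposite signs. A chain
of $y$ units has $yL$ vertices and $y(L-1)+y-1=yL-1$ bases, so there are $|U|-k'$ bases altogether. By (\ref{e11}) it suffices to
partition the edges of $G[U]$ into tiles with these bases.

Let $e_1,\ldots,e_{L/2}$ be the non-edges inside a unit. They are bases, and the tiles $e_i\times v$ with $v\in e_j$ and $i<j$ partition
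the edges inside the unit.

Every other edge belongs to exactly one point of exactly one grid. Fix a grid and a flow as in Claim \ref{c41}. We place tiles based on
links, and call a cell {\em spent} if it is a hole or is covered by one of these tiles. Consider a grid edge from $(i,j)$ to $(i',j)$ that
carries positive flow; edges in the other direction are treated symmetrically. Let $\{u,u'\}$ be the link, where $u\in Q_i$ and
$u'\in Q_{i'}$. For each unit of flow, place a tile $\{u,u'\}\times v$, where $v$ belongs to the unit indexed by the second coordinate $j$
and has the sign opposite to that of $u$. This lowers the charge of the spent cells at $(i,j)$ by $1$, and raises it at $(i',j)$ by $1$.

At no point of the grid are there ever more than $h+4h^7\le D$ spent cells. As there are $L/2>2D$ candidates for $v$, we can always choose
one for which neither cell of the tile is already spent. At the end, the spent cells at each point form a set of size at most $D$ and charge
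$0$. By Lemma \ref{l31}(b), the other cells at this point can be partitioned into tiles whose bases are copies of edges of $H$.
\epf

\subsection*{Finding the chains}

We solve the linear equations by the pigeonhole principle, as in Siegel's lemma. Some additional labels ensure that the solution has a regular
support.

\begin{claim}\label{c43}
Whp one can find $k$ disjoint chains of range $2t$ so that the grid of any two of them is tame and neutral, without exposing any pair that joins
two units of the same chain.
\end{claim}

\pf
We construct one chain in each of $k$ rounds. Each round has its own $tP$ units, which are split into $t$ pools of size $P$. A {\em word} is a
sequence $\xi=(\xi_1,\ldots,\xi_t)$ in which $\xi_j$ is a unit from pool number $j$. In each round we expose only the pairs between its units and the
chains of earlier rounds.

Call $\xi$ {\em good} for an earlier chain $(Q_i)_{i\in S}$ if each $Q_i\times\xi_j$ has at most $h$ holes, and
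\begin{equation}\label{e44}
\Big|\sum_{i\in I\cap S}\ \sum_{j\in J}b(Q_i,\xi_j)\Big|\le10h|I|
\end{equation}
for all dyadic intervals $I\subseteq[2t]$ and $J\subseteq[t]$ with $|I|=2|J|$. Call $\xi$ good if it is good for all the earlier chains. There are at
most $4t^2$ conditions for each chain. By (\ref{e42}), (\ref{e43}) and independence, a given word is good with probability at least
$(1-t^{-5})^k\ge P^{-1/2}$.

Identify the words with the elements of $\mathbb Z_P^t$. The cosets of the subgroup generated by $(1,\ldots,1)$ partition them into $P^{t-1}$ classes,
each consisting of $P$ words that share no unit. A class contains no good word with probability at most $e^{-\sqrt P}$. By Markov's inequality, there are
at least $P^{t-1}/2$ good words with probability at least $1-2e^{-\sqrt P}$. Since $P\ge\log^4n$, whp this holds in every round.

We give each good word two labels. The first lists, for every earlier chain, the sum in (\ref{e44}) with $I=[2t]$ and $J=[t]$. It takes at most
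$(41ht)^k\le t^{2k}\le P^{t/2}$ values.

For the second label, consider a dyadic interval $J\subseteq[t]$ and the restrictions of words to $J$. A Hamming ball of radius $\theta|J|$ contains at most
$(tP)^{\theta|J|}$ restrictions. We can therefore color the restrictions greedily, with at most this number of colors, so that distinct restrictions of the same
color differ in more than $\theta|J|$ positions. The second label lists the colors of the restrictions of the word to all the dyadic intervals. The lengths of
these intervals add up to $t(h+1)$, and $tP\le P^{h+1}$. So this label takes at most $P^{\theta t(h+1)^2}=P^{t/4}$ values.

As $P^{t-1}/2>P^{3t/4}$, there are two distinct good words $\xi,\xi'$ with the same labels. The second label shows that $S_0=\{j:\xi_j\ne\xi'_j\}$ is regular. The
new chain has the unit $\xi_j$ in position $2j-1$ and the unit $-\xi'_j$ in position $2j$, for each $j\in S_0$. Its index set is regular as well.

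Consider the grid that the new chain forms with an earlier one. There are at most $h$ holes at each point, and this also bounds the charge of a piece of order $1$.
The charge of a piece of order $z\ge2$ is the difference between the sums in (\ref{e44}) for $\xi$ and for $\xi'$, with suitable $I$ and $J$, since the terms with
$j\notin S_0$ cancel. Its absolute value is thus at most $20hz$, and the grid is tame. It is neutral because the first labels agree.
\epf

Now expose the pairs joining different units of the same chain. Let $\beta_i$ be the total charge of the grid of chain number $i$. Call this chain {\em usable} if its
grid is tame and $|\beta_i|\le k/10$. By (\ref{e42}) and (\ref{e43}), the grid is tame with probability at least $1-t^{-5}$. The variable $\beta_i$ has mean $0$ and
variance at most $2t^2\eta$, and $k\ge t/(5h)$. Hence by Chebyshev's inequality
$$
\Pr(|\beta_i|>k/10)\le5000\,\eta h^2<0.01.
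$$
These events are independent for different chains, so whp at least $0.9k$ chains are usable.

Match as many usable chains as possible in pairs with equal values of $|\beta_i|$. At most $k/10+1$ are left over, so there are at least $k/3$ pairs. Exchanging the
positive and the negative cells at all points of the grid of one chain preserves the distribution and the numbers of holes, and negates all the charges. Therefore, given
the set of usable chains and the values $|\beta_i|$, the signs of the nonzero $\beta_i$ are independent and uniform. It follows that whp at least $k/7$ of the pairs satisfy
$\beta_i+\beta_j=0$.

Concatenate the two chains of each such pair. The result is a chain of range $4t$, since a regular set in each half of $[4t]$ gives a regular set. In the grid of one new chain,
or of two of them, every piece of order at most $2t$ is a piece of one of the tame grids of range $2t$ (possibly transposed), and the total charge is $0$. All these grids are thus
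tame and neutral. By Claim \ref{c42}, whp
\begin{equation}\label{e45}
n-bc(G)\ge\frac k7\ge\frac{t\log P}{35h}.
\end{equation}
To evaluate this, we distinguish two cases, according to which inequality in (\ref{e41}) fails for $h+1$.

\medskip\noindent
{\bf Case 1:} $(h+1)^8>D$. Then $\sqrt t=2^{h/2}\ge\exp(q^{-1/500})$. If $t\le n^{1/10}$ then $P\ge n^{1/4}$, because $M\ge\sqrt n/2$. If $t>n^{1/10}$ then
$\sqrt t/(35h)\ge\log n$. Either way the right hand side of (\ref{e45}) is at least $\sqrt t\log n\ge\exp(q^{-1/500})\log n$.

\medskip\noindent
{\bf Case 2:} $2t>\sqrt M/\log^3n$. Then $t\ge n^{1/5}$, and so $\log n\le5h$. The right hand side of (\ref{e45}) is therefore $\Omega(\sqrt{qn}/h^4)$. Since
$h^4\le\sqrt D\le q^{-1/100}$ and $q\le q_0$, it is at least $q\sqrt n$.

\medskip
This completes the proof of Theorem \ref{t12}, and hence also of Theorem \ref{t11}.
\epf

\section{Concluding remarks and open problems}

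\begin{itemize}
\item
Theorem \ref{t12} places the transition to a polynomial saving between $q=\Theta(1/\log n)$ and $q=(\log n)^{-a}$. The value of $a$ given by our proof is large. What is the
correct power of $\log n$? A closely related problem is to find, for fixed small $q$, the power of $1/q$ that gives the logarithm of $(n-bc(G))/\log n$. We also do not know whether
this ratio converges in probability for every fixed $p>1/2$.

\item
The assumption $q\ge n^{-o(1)}$ in Theorem \ref{t11}(iii) cannot simply be dropped. Suppose that $1/n\le q=o(1)$, and let $U$ be a fixed set of $\lfloor1/q\rfloor$ vertices. Whp the
complement of $G[U]$ has $\Omega(1/q)$ components that are single edges. Each of them is a pair of twins in $G[U]$, and deleting one of two twins does not change $bc$ (see \cite{ABH}).
By (\ref{e11}) the saving is thus $\Omega(1/q)$. Together with Theorem \ref{t12}, this shows that whp it is $\Omega(n^{1/4})$ throughout the range $1/n\le q\le(\log n)^{-a}$. Its order of
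magnitude for $q=n^{-\gamma}$, $0<\gamma<1$, remains open.

\item
By Lemma \ref{l21}, whp $bc(G)=(1-o(1))n$ provided $q\sqrt n/\log n\to\infty$. The previous remark shows that this fails for $q=1/n$. Does it hold whenever $qn\to\infty$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AKT} M. Ajtai, J. Koml\'os and G. Tusn\'ady, On optimal matchings,
Combinatorica 4 (1984), 259--264.

\bibitem{AAL} R. E. L. Aldred, R. P. Anstee and S. C. Locke, Perfect matchings after
vertex deletions, Discrete Math. 307 (2007), 3048--3054.

\bibitem{Al} N. Alon, Bipartite decomposition of random graphs,
J. Combin. Theory Ser. B 113 (2015), 220--235.

\bibitem{ABH} N. Alon, T. Bohman and H. Huang, More on the bipartite decomposition of
random graphs, J. Graph Theory 84 (2017), 45--52.

\bibitem{AS} N. Alon and J. H. Spencer, The Probabilistic Method, Fourth Edition,
Wiley, 2016.

\bibitem{BH} T. Bohman and J. Hofstad, A critical probability for biclique partition of
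$G_{n,p}$, arXiv:2206.13490.

\bibitem{CP} F. Chung and X. Peng, Decomposition of random graphs into complete bipartite
graphs, SIAM J. Discrete Math. 30 (2016), 296--310.

\bibitem{GP} R. L. Graham and H. O. Pollak, On the addressing problem for loop switching,
Bell System Tech. J. 50 (1971), 2495--2519.

\bibitem{KRW} T. Kratzke, B. Reznick and D. West, Eigensharp graphs: decomposition into
complete bipartite subgraphs, Trans. Amer. Math. Soc. 308 (1988), 637--653.

\bibitem{MU} A. S. Marks and S. T. Unger, Borel circle squaring,
Ann. of Math. 186 (2017), 581--605.

\bibitem{Mc} C. McDiarmid, On the method of bounded differences, in: Surveys in
Combinatorics 1989, Cambridge University Press, 1989, 148--188.

\bibitem{Pe} X. Peng, On the decomposition of random hypergraphs, arXiv:1510.04814.

\bibitem{Tv} H. Tverberg, On the decomposition of $K_n$ into complete bipartite graphs,
J. Graph Theory 6 (1982), 493--494.

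\end{thebibliography}
\end{document}
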